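# Dirac operators on matrix algebras converge to those of projective manifolds, at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel proved that matrix algebras, with the metrics given by certain Dirac operators, converge to coadjoint orbits for the propinquity. He also showed that his spectral triples do not converge to the geometric spectral triple of the orbit. We construct finite spectral triples that do converge for the spectral propinquity. The construction applies to every smooth complex projective variety, every Riemannian metric and every Dirac-type operator. In Rieffel's setting it keeps his algebras and his quantum metrics. The distance at level $m$ has exact order $m^{-1/2}$, and no quantum metrics on matrices of the same size give a better order.

## 1. Introduction

### Previous results

Let $G/K$ be an integral coadjoint orbit of a compact connected semisimple Lie group. Let $B_m$ be the algebra of operators on the irreducible representation whose highest weight is $m$ times the given one.

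Rieffel [R1] proved that $B_m$ converges to $C(G/K)$ for the quantum Gromov–Hausdorff distance $\operatorname{dist}_q$. The main theorem of [R2, Theorem 16.7] gives convergence for Latrémolière's propinquity [L1], with metrics defined by Dirac operators. It gives no rate. Sections 18 and 20 of [R2] describe three further limitations.

- The limit metric must come from an invariant inner product on the Lie algebra. This excludes the Kähler metric unless the orbit is symmetric.
- The construction does not in general yield the Levi-Civita Dirac operator.
- The spectral triples do not converge to the geometric one for the spectral propinquity $\Lambda^{\rm spec}$ of [L2]. Rieffel expects, but does not prove, that they converge to an auxiliary triple with operator $D_o$.

For tori, Latrémolière [L4] proved spectral convergence of matrix models to a nonstandard triple. In [L5] he obtains an amplification of the flat triple as a limit of *twisted* triples. Berezin–Toeplitz quantization of Kähler manifolds appears in quantum metric geometry in [Li, Example 5.10]. Matrix Laplacians on such manifolds are constructed in [AIKM, AIK].

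### New results

Let $M$ be a compact connected complex manifold of dimension $n\ge1$, with a positive Hermitian holomorphic line bundle $L$. Put
$$H_m=H^0(M,L^m),\qquad B_m=\operatorname{End}(H_m).$$
Let $g$ be **any** smooth Riemannian metric on $M$, with distance $d$ and Lipschitz seminorm $\operatorname{Lip}$.

Let $D$ be a Dirac-type operator on a nonzero Hermitian bundle $S$. This means that $D$ is formally self-adjoint of first order, and that $i[D,f]=c(df)$ with $c(\alpha)^2=|\alpha|_g^2$ for real covectors $\alpha$. Then $(C(M),L^2(S),D)$ is a metric spectral triple, and its seminorm on real functions is $\operatorname{Lip}$.

**Theorem A.** *There is a finite-dimensional Hilbert space $W$ such that, for large $m$, the operators $D_m$ on $B_m\otimes W$ defined by (6) below have the following properties.*

1. *$(B_m,B_m\otimes W,D_m)$ is a metric spectral triple. It satisfies the first-order condition: each $[D_m,b]$ commutes with right multiplication by $B_m$.*
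2. *For a constant $C$ independent of $m$,*
$$C^{-1}m^{-1/2}\le \Lambda^{\rm spec}\big((B_m,B_m\otimes W,D_m),(C(M),L^2(S),D)\big)\le Cm^{-1/2}.$$
3. *The same two-sided estimate holds for $\operatorname{dist}_q$, for the propinquity, and for the length of the coherent-state bridge.*
4. *Fix $a>0$ with $\pm a\notin\operatorname{spec}D$. For large $m$, $D_m$ and $D$ have equally many eigenvalues in $[-a,a]$, counted with multiplicity. Corresponding eigenvalues differ by $O(1/m)$.*
5. *If a compact Lie group acts preserving $(M,L,g,S,D)$, then $D_m$ can be chosen equivariant.*

**Theorem B.** *Let $X$ be a closed connected Riemannian manifold of dimension $k\ge1$. There is $\kappa>0$ such that, for every $N$ and every Lip-norm $\mathsf L$ on $M_N(\mathbb C)$,*
$$\operatorname{dist}_q\big((M_N(\mathbb C),\mathsf L),(C(X),\operatorname{Lip})\big)\ge\kappa N^{-1/k}.$$
*The same lower bound holds for the extent of every tunnel between these spaces.*

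**Corollary C.** *In the setting of [R2]:*

1. *The bridge lengths and propinquities in [R2, Theorem 16.7] have exact order $m^{-1/2}$.*
2. *Let $D$ be any Dirac-type operator for Rieffel's metric on $G/K$, for example a Levi-Civita spin$^c$ Dirac operator. Rieffel's C\*-metrics on $B_m$ are induced by spectral triples that converge to that of $D$ for $\Lambda^{\rm spec}$, at this rate.*
3. *His triples with operators $D_o^m$ converge to the triple with operator $D_o$ for $\Lambda^{\rm spec}$, at this rate.*
4. *For every invariant metric, including the Kähler metric, every invariant Dirac-type triple is such a limit of equivariant triples on the same algebras $B_m$.*

Theorem A also covers all closed oriented Riemannian surfaces, and all even-dimensional flat tori without twisting or amplification. We do not claim a grading or a real structure for $D_m$.

Throughout, $m$ is large and constants are independent of $m$. Inner products are linear in the second variable. For operators, $O(\cdot)$ refers to the Hilbert-space operator norm.

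## 2. The construction

### Toeplitz operators

For a local holomorphic frame $\ell$ of $L$, write $|\ell|^2=e^{-\phi}$. Put $\omega=i\partial\bar\partial\phi$ and $\mu=\omega^n/((2\pi)^nn!)$. All $L^p$ spaces use $\mu$. After conjugating $D$ by the square root of a density, which is a unitary equivalence, we may assume that $D$ is self-adjoint for $\mu$.

Let $\Pi$ be the orthogonal projection of $L^2(M,L^m)$ onto $H_m$. We identify $b\in B_m$ with $\Pi b\Pi$ and write $b(x,y)$ for its kernel. Define
$$Tf=\Pi f\Pi,\qquad(\sigma b)(x)=m^{-n}b(x,x).$$
We use the norms $\|b\|_p=(m^{-n}\operatorname{Tr}|b|^p)^{1/p}$ and $\|b\|_\infty=\|b\|$. The maps $T$ and $\sigma$ are completely positive and mutually adjoint, and $T1=1$.

We use four standard facts.

- **(T1)** $\sigma1=1+O(1/m)$ uniformly [MM1, Chapter 4].
- **(T2)** $|\Pi(x,y)|\le Cm^ne^{-\sqrt m\,d(x,y)/C}$ [MM2].
- **(T3)** $\|(1-\Pi)s\|\le Cm^{-1/2}\|\bar\partial s\|$ for smooth sections $s$ of $L^m$ [MM1, §1.5].
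- **(T4)** For fixed smooth $a,a'$, one has $T(a)T(a')=T(aa')+O(1/m)$ and $m[Ta,Ta']=Ta''+O(1/m)$. Here $a''$ is a constant multiple of the Poisson bracket [BMS, S].

Fact (T1) gives $\dim H_m=O(m^n)$ and $\|Tf\|_2\le\|f\Pi\|_2\le(1+C/m)\|f\|_2$. Fact (T2) and Schur's test give
$$\|[f,\Pi]\|\le Cm^{-1/2}\operatorname{Lip}(f).\tag{1}$$

Kernels identify $B_m$ with $H^0(M\times\overline M,(L\boxtimes\overline L)^m)$. Write $\mathbf T$ for the Toeplitz map of this product. Then $\mathbf T(a(x)a'(y))b=T(a)\,b\,T(a')$, and (T4) holds for $\mathbf T$. All these maps extend entrywise to vectors and matrices.

### Derivations

For real $a$, define the $(1,0)$ vector field $Z_a$ by $\iota_{Z_a}\omega=i\bar\partial a$. Put $X_a=i(Z_a-\overline{Z_a})$. Then $\iota_{X_a}\omega=-da$, so $X_a$ preserves $\mu$ and $\operatorname{div}Z_a$ is real.

By Nash's theorem, choose an embedding $u=(u_1,\dots,u_r):M\to\mathbb R^r$ that is isometric for the metric $v\mapsto|\iota_v\omega|_g^2$. Put $X_j=X_{u_j}$. Since $(\iota_v\omega)(X_j)=du_j(v)$, we have
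$$\sum_j\alpha(X_j)^2=|\alpha|_g^2\qquad(\alpha\in T^*M).\tag{2}$$
In particular the $X_j$ span $TM$. Isometric embeddings are used similarly in [AIKM].

Define self-adjoint matrices $U_j$ and derivations $\delta_j$ by
$$U_j=\Pi(mu_j-i\nabla_{X_j})\Pi=T(mu_j-\operatorname{div}Z_{u_j}),\qquad\delta_jb=[U_j,b].\tag{3}$$
The equality of the two expressions for $U_j$ is Tuynman's formula. It follows by integration by parts, since $-i\nabla_{X_a}=\nabla_{Z_a}$ on holomorphic sections. Each $\delta_j$ is self-adjoint on $(B_m,\|\cdot\|_2)$.

### Spinors

**Lemma 1.** *There are a finite-dimensional Hilbert space $W$, anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_r$ on $W$, and an isometric embedding $S\subset M\times W$ under which $c(\alpha)$ is the restriction of $\tilde c(\alpha)=\sum_j\alpha(X_j)\gamma_j$.*

*Proof.* Choose any isometric embedding $\iota:S\to M\times W_0$. Let $\mathrm{Cl}_r$ be the complex Clifford algebra on generators $\gamma_j$, with its normalized trace inner product. It acts by left multiplication on $W=\mathrm{Cl}_r\otimes W_0$.

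By (2), $\tilde c$ extends to a trace-preserving embedding $\mathrm{Cl}(T_x^*M)\to\mathrm{Cl}_r$. Let $\alpha_I$ run over the $2^{2n}$ ordered products of an orthonormal coframe, and put
$$\Phi(s)=2^{-n}\sum_I\tilde c(\alpha_I)\otimes\iota\big(c(\alpha_I)^*s\big).$$
This map is isometric. It is unchanged if $(\alpha_I)$ is replaced by any orthonormal basis of $\mathrm{Cl}(T^*_xM)$, so it is globally defined. For a unit covector $\alpha$, the basis $(\alpha\alpha_I)$ gives $\Phi=\tilde c(\alpha)\Phi c(\alpha)$, as required. ∎

Any embedding with these properties can be used below. Let $e(x)$ be the projection of $W$ onto $S_x$, and let $e^\perp=1-e$. For an oriented orthonormal coframe put $\Gamma=i^n\tilde c(\alpha_1)\cdots\tilde c(\alpha_{2n})$. This self-adjoint unitary commutes with $e$ and anticommutes with every $\tilde c(\alpha)$.

Extend $D$ by zero on $S^\perp$, and put
$$D^0=-i\sum_jX_j\otimes\gamma_j,\qquad V=D-D^0+e^\perp D^0e^\perp .$$
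The principal symbols cancel, so $V$ is a smooth self-adjoint matrix function. Moreover,
$$e(D^0+V)=D.\tag{4}$$

### The operator

For $F\in C^\infty(M,\operatorname{End}W)$, let $R(F)=\mathbf T(F(y))$, acting on $B_m\otimes W$. Its entries are *right* multiplications by Toeplitz operators, so it commutes with left multiplication by $B_m$.

Let $e_m$ be the spectral projection of $R(e)$ for $[1/2,\infty)$. Put $e_m^\perp=1-e_m$ and $\Gamma_m=e_m^\perp R(\Gamma)e_m^\perp$. By (T4),
$$e_m=R(e)+O(1/m),\qquad\Gamma_m=R(e^\perp\Gamma)+O(1/m),\qquad\Gamma_m^2\ge\tfrac12e_m^\perp.\tag{5}$$
Define
$$\boxed{\,D_m=D_m^0+R(V)+\sqrt m\,\Gamma_m,\qquad D_m^0=\sum_j\delta_j\otimes\gamma_j.\,}\tag{6}$$
The last term of $D_m$ gives a large mass to the unwanted spinor components. A related device appears for fuzzy $S^2\times S^2$ in [BeMS, §8.2].

The two added terms commute with the left action, so
$$[D_m,b]=\sum_j\delta_j(b)\otimes\gamma_j.\tag{7}$$
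This proves the first-order condition. Put $\mathsf L_m(b)=\|[D_m,b]\|$. Taking the anticommutator of (7) with $\gamma_j$ shows that $\|\delta_jb\|\le\mathsf L_m(b)$.

If a compact Lie group preserves the data, choose $u$ equivariant by [MS], and choose $\iota$ equivariant by the Peter–Weyl theorem. Let the group act on $\mathrm{Cl}_r$ by automorphisms. All the other steps are canonical. This proves Theorem A(5).

## 3. Expansions that are uniform on the matrix algebra

Fact (T4) concerns fixed smooth symbols. We need estimates valid for every matrix. All differential operators on functions below have smooth coefficients independent of $m$.

**Lemma 2.** *If $A$ has order at most $l$ and $1\le p\le\infty$, then*
$$\|A\sigma b\|_p\le Cm^{l/2}\|b\|_p,\qquad\|TAf\|_p\le Cm^{l/2}\|f\|_p.$$

*Proof.* Around each $x$ choose, uniformly in $x$, holomorphic coordinates and a frame with $\phi(z)=O(|z|^2)$. After dilating the coordinates by $\sqrt m$, the weight $m\phi$ is bounded with all its derivatives on fixed balls. Cauchy's estimates give, for $s\in H_m$,
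$$|\nabla^ks(x)|^2\le Cm^{n+k}\int_{d(x,y)<m^{-1/2}}|s(y)|^2d\mu(y).$$
Hence
$$\|\nabla^ks\|_2\le Cm^{k/2}\|s\|_2,\qquad\|\nabla^ks\|_\infty\le Cm^{(n+k)/2}\|s\|_2.\tag{8}$$

Write $(\cdot,\cdot)$ for the pointwise inner product. For an orthonormal basis $(s_i)$ of $H_m$, we have $\sigma b=m^{-n}\sum_i(s_i,bs_i)$. Apply the Leibniz rule. The second bound in (8) gives the first claim for $p=\infty$. The first bound gives it for $p=1$ and $b$ of rank one, and hence for all $b$ by singular value decomposition. Interpolation gives the other $p$, and duality gives the second claim. ∎

Let $Q=(Q_m)$ be a uniformly bounded sequence of operators on $(B_m,\|\cdot\|_2)$, or on $B_m\otimes W$. We write $Q\sim\sum_{k\ge0}m^{-k}A_k$, and call this an *expansion*, if $A_k$ is a differential operator of order at most $k$ and
$$\mathcal R_K:=\sigma Q-\sum_{k\le K}m^{-k}A_k\sigma=O(m^{-(K+1)/2})\qquad\text{for every }K\ge0.$$

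**Lemma 3.** *If $Q$ has an expansion, $A$ has order at most $l$, and $p\in\{1,2,\infty\}$, then*
$$\|A\mathcal R_Kb\|_p\le Cm^{(l-K-1)/2}\|b\|_p.\tag{9}$$
*Expansions can be added, composed, and multiplied by $m^{-1}$ according to the rules for formal series.*

*Proof.* For $K'>K$, the difference $\mathcal R_K-\mathcal R_{K'}$ satisfies (9) by Lemma 2.

Fix an integer $s>l+n$. Lemma 2 gives $\|\mathcal R_{K'}b\|_{H^{2s}}\le Cm^s\|b\|_2$. Sobolev embedding and interpolation between $L^2$ and $H^{2s}$ yield
$$\|\mathcal R_{K'}b\|_{C^l}\le C\|\mathcal R_{K'}b\|_{H^s}\le Cm^{s/2-(K'+1)/4}\|b\|_2.$$
Since $\|b\|_2\le Cm^{n/2}\|b\|_p$, taking $K'$ large proves (9).

The remainder for a product $QQ'$ is $\mathcal R_KQ'+\sum_{k\le K}m^{-k}A_k\mathcal R'_{K-k}$. This is $O(m^{-(K+1)/2})$ by (9). The other two operations are immediate. ∎

**Lemma 4.** *For smooth $a$, left and right multiplication by $Ta$ have expansions with $A_0=a$. Moreover,*
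$$m^{-1}\delta_j\sim m^{-1}(-iX_j)+\cdots,\qquad e_m\sim e+\cdots.$$

*Proof.* We use the recursion underlying Karabegov's star products [K].

Let $\mathcal P$ be the sheaf of differential operators that involve only the holomorphic derivatives $\partial_j$. The frames $\ell'=\ell/|\ell|^2$ have antiholomorphic transition functions, and $\nabla^{1,0}\ell'=0$. Thus $\mathcal P$ acts on sections of $L^m$ by $A(v\ell'^m)=(Av)\ell'^m$, with $\partial_j$ acting as $\nabla_{\partial_j}$. For holomorphic $s'$,
$$(s',As)=A(s',s).\tag{10}$$
In the frame $\ell'^m$, the components of $\bar\partial$ are $\bar\partial_l+m\phi_{\bar l}$, where $\phi_{\bar l}=\bar\partial_l\phi$.

Put $A_{-1}=0$ and $A_0=a$. We construct $A_{k+1}\in\mathcal P$, of order at most $k+1$, such that
$$[A_{k+1},\phi_{\bar l}]=[\bar\partial_l,A_k]\ \text{ for all }l,\qquad A_{k+1}^t1=0.\tag{11}$$
Here $t$ denotes the formal transpose for $\mu$.

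Locally, define $(1,0)$ vector fields $\zeta_l$ by $\zeta_l(\phi_{\bar j})=\delta_{lj}$. They commute, because their brackets annihilate every $\phi_{\bar j}$. Each element of $\mathcal P$ is uniquely a polynomial $\sum a_\nu\zeta^\nu$, and $[\,\cdot\,,\phi_{\bar l}]$ acts as $\partial/\partial\zeta_l$. By the Jacobi identity and the previous step of the recursion,
$$[[\bar\partial_l,A_k],\phi_{\bar j}]=[\bar\partial_l,[\bar\partial_j,A_{k-1}]]-[A_k,\phi_{\bar j\bar l}].$$
This is symmetric in $j$ and $l$. The polynomial Poincaré lemma therefore solves the first equation in (11), uniquely up to adding a function. The second equation fixes that function.

Elements of $\mathcal P$ commute with antiholomorphic functions. So (11) is independent of the coordinates and the frame, and the local solutions patch. For real $a$ one finds $A_1=Z_a+\operatorname{div}Z_a$.

Put $P_K=\sum_{k\le K}m^{-k}A_k$. Equations (10) and (11) give $\Pi P_K\Pi=Ta$ and
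$$[\bar\partial_l+m\phi_{\bar l},P_K]=m^{-K}[\bar\partial_l,A_K].$$
By (T3) and (8), for $s\in H_m$,
$$\|(Ta-P_K)s\|\le Cm^{-1/2}\|\bar\partial P_Ks\|\le Cm^{-(K+1)/2}\|s\|.$$
By (10),
$$\sigma((Ta)b)-P_K\sigma b=m^{-n}\sum_i(s_i,(Ta-P_K)bs_i).$$
Cauchy–Schwarz and (T1) bound its $L^2$ norm by $Cm^{-(K+1)/2}\|b\|_2$. This is the expansion for left multiplication.

The expansion for right multiplication follows from $\sigma(b^*)=\overline{\sigma b}$. For real $a$ we have $A_1-\overline{A_1}=-iX_a$. With (3), this gives the assertion about $\delta_j$.

Finally, $Y=R(e)-R(e)^2$ is $O(1/m)$ and has an expansion without constant term. Functional calculus gives
$$e_m=\tfrac12+\big(R(e)-\tfrac12\big)\sum_{l\ge0}\binom{2l}{l}Y^l.$$
The terms with $l>K$ sum to $O(m^{-K-1})$, and they affect no formal coefficient of index at most $K$. So $e_m$ has an expansion with constant term $e$. ∎

## 4. Approximation in terms of one derivative

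For $p\in\{2,\infty\}$ put
$$|f|_p=\|f\|_p+\sum_j\|X_jf\|_p,\qquad|b|_p=\|b\|_p+\sum_j\|\delta_jb\|_p.$$

**Proposition 5.** *Let $p\in\{2,\infty\}$, $f\in C^\infty(M)$ and $b\in B_m$. Let $A$ have order at most $l$, where $l\ge1$. Then*
$$\|A\sigma b\|_p\le Cm^{(l-1)/2}|b|_p,\qquad\|TAf\|_p\le Cm^{(l-1)/2}|f|_p,\tag{12}$$
$$\|\sigma\delta_jb+iX_j\sigma b\|_p\le Cm^{-1/2}|b|_p,\qquad\|\delta_jTf+iTX_jf\|_p\le Cm^{-1/2}|f|_p,\tag{13}$$
$$\|b-T\sigma b\|_p\le Cm^{-1/2}|b|_p,\qquad\|f-\sigma Tf\|_p\le Cm^{-1/2}|f|_p.\tag{14}$$

*Proof.* Write $A=A'+\sum_jA'_jX_j$, where $A'$ and $A'_j$ have order at most $l-1$. Lemma 2 gives the second part of (12). For the first part, substitute $-iX_j\sigma=\sigma\delta_j-m\mathcal R_1$, from the expansion of $m^{-1}\delta_j$. Then use Lemma 2 and (9).

The same expansion gives $\sigma\delta_j+iX_j\sigma=m^{-1}A_2\sigma+m\mathcal R_2$. Applying (9) and (12) to this identity and to its adjoint proves (13). In particular,
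$$|\sigma b|_p\le C|b|_p,\qquad|Tf|_p\le C|f|_p.$$

The operator $\sigma T$ has kernel $m^{-n}|\Pi(x,y)|^2$. Integrating along minimizing geodesics and using (T2), we get
$$|\sigma Tf(x)-f(x)\,\sigma1(x)|\le\int_{T_xM}k_m(v)\int_0^1|df|(\exp_xtv)\,dt\,dv.$$
Here $k_m(v)=Cm^n|v|e^{-\sqrt m|v|/C}$ has integral $O(m^{-1/2})$. With (T1), this proves the second part of (14) for $p=\infty$. For $p=2$, use Cauchy–Schwarz and the invariance of $k_m(v)\,dv\,d\mathrm{vol}_g(x)$ under the geodesic flow.

For the first part of (14), it suffices to prove
$$\|b\|_p\le C\|\sigma b\|_p+Cm^{-1/2}|b|_p.\tag{15}$$
Indeed, $b_1=b-T\sigma b$ satisfies $|b_1|_p\le C|b|_p$ and $\|\sigma b_1\|_p\le Cm^{-1/2}|b|_p$ by what we have shown. So (15) can be applied to $b_1$. We prove (15) in two steps.

*Step 1: localization near the diagonal.* On $L^2(M,L^m)$,
$$[u_j,b]=[Tu_j,b]+(1-\Pi)u_jb-bu_j(1-\Pi).$$
By (1) and (3), $\|[u_j,b]\|_p\le Cm^{-1/2}\|b\|_p+Cm^{-1}|b|_p$.

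Choose $\chi\in C_c^\infty(\mathbb R^r)$ with $|\chi|\le1=\chi(0)$, and write $\chi(z)=\int\psi(t)e^{it\cdot z}dt$. For $\lambda>0$ put
$$b'=\int\psi(t)\,e^{i\lambda\sqrt m\,t\cdot u}\,b\,e^{-i\lambda\sqrt m\,t\cdot u}\,dt.$$
Then $\|b-b'\|_p\le C\lambda(\|b\|_p+m^{-1/2}|b|_p)$, with $C$ independent of $\lambda$. Fix $\lambda$ so small that
$$\|b\|_p\le2\|b'\|_p+m^{-1/2}|b|_p.\tag{16}$$

The kernel of $b'$ is $\chi(\lambda\sqrt m(u(x)-u(y)))\,b(x,y)$. Since $u$ is an embedding, it is supported where $d(x,y)\le Cm^{-1/2}$. Put
$$\beta(x)=m^{-n}\sup_y\big(|b'(x,y)|+|b'(y,x)|\big).$$
Then $\|b'\|_p\le C\|\beta\|_p$. This follows from Schur's test for $p=\infty$, and from direct integration for $p=2$.

*Step 2: recovery from the diagonal.* Use the dilated coordinates and the frame at $x$ from the proof of Lemma 2. A ball $\Omega\subset\mathbb C^n$, independent of $x$ and $m$, contains every $y$ that contributes to $\beta(x)$. On $2\Omega\times2\Omega$, the kernel $m^{-n}b$ is represented by a function $h(z,w)$ that is holomorphic in $z$ and antiholomorphic in $w$. The quantities $|h|$ and $m^{-n}|b(\cdot,\cdot)|$ are uniformly comparable there.

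For every $\theta>0$ there is $C_\theta$ such that all such functions satisfy
$$\sup_{\Omega\times\Omega}|h|\le\theta\|h\|_{L^2(2\Omega\times2\Omega)}+C_\theta\|h(z,z)\|_{L^2(2\Omega)}.$$
Otherwise there would be a sequence with supremum $1$, bounded $L^2$ norms, and diagonal norms tending to $0$. By Montel's theorem it would have a nonzero limit with $h(z,z)\equiv0$. This is impossible, since the diagonal values determine all Taylor coefficients of $h$.

Consequently, for the metric ball $O_x$ of radius $Cm^{-1/2}$ about $x$,
$$\beta(x)^2\le C\theta^2\iint_{O_x\times O_x}|b(y,y')|^2\,d\mu\,d\mu+C'_\theta\,m^n\int_{O_x}|\sigma b|^2d\mu,$$
where $C$ is independent of $\theta$. For $p=2$, integrate in $x$. For $p=\infty$, use $|b(y,y')|\le Cm^n\|b\|$, which follows from (8). In both cases
$$\|\beta\|_p\le C\theta\|b\|_p+C''_\theta\|\sigma b\|_p.$$
Insert this in (16) and take $\theta$ small. This proves (15). ∎

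## 5. Convergence of the metrics

Let $\mathcal L$ be the set of real functions with $\operatorname{Lip}f\le1$. Let $\mathcal L_m$ be the set of self-adjoint $b\in B_m$ with $\mathsf L_m(b)\le1$. Let $P_x$ be the coherent-state projection, whose range is the line $\Pi(\cdot,x)L_x^m$.

**Proposition 6.** *The seminorm $\mathsf L_m$ vanishes only on scalars. With $\varepsilon=Cm^{-1/2}$ for a suitable $C$:*

- *For every $f\in\mathcal L$ there is $b\in\mathcal L_m$ with $\|b-Tf\|\le\varepsilon$.*
- *For every $b\in\mathcal L_m$ there is $f\in\mathcal L$ with $\|b-Tf\|\le\varepsilon$.*
- *$\|(Tf-f(x))P_x\|\le\varepsilon$ for all $f\in\mathcal L$ and $x\in M$.*

*Proof.* For smooth real $f$, equation (2) gives $\operatorname{Lip}f=\|\sum_jX_jf\otimes\gamma_j\|_\infty$. Subtracting a constant, we may assume that $|f|_\infty\le C\operatorname{Lip}f$. Complete positivity of $T$ and (13) then give
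$$\mathsf L_m(Tf)\le(1+Cm^{-1/2})\operatorname{Lip}f.$$
This extends to Lipschitz $f$, which is a uniform limit of smooth functions whose Lipschitz constants tend to $\operatorname{Lip}f$. Subtracting the mean and rescaling proves the first item.

Now let $b$ be self-adjoint and traceless. In the same way, (T1) and (13) give
$$\operatorname{Lip}(\sigma b)\le\mathsf L_m(b)+Cm^{-1/2}|b|_\infty.$$
Since $\sigma b$ has mean zero, $\|\sigma b\|_\infty\le C\operatorname{Lip}(\sigma b)$. So (14) gives
$$\|b\|\le C\mathsf L_m(b)+Cm^{-1/2}\|b\|.$$
Hence $|b|_\infty\le C\mathsf L_m(b)$ for large $m$. The kernel of $\mathsf L_m$ is closed under adjoints, so it consists of the scalars. We also obtain
$$\operatorname{Lip}(\sigma b)\le(1+Cm^{-1/2})\mathsf L_m(b),\qquad\|b-T\sigma b\|\le Cm^{-1/2}\mathsf L_m(b).$$
Rescaling $\sigma b$ and restoring the scalar part proves the second item.

Finally, (T1) and (T2) give
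$$\|(Tf-f(x))P_x\|^2\le\Pi(x,x)^{-1}\int d(x,y)^2|\Pi(y,x)|^2d\mu(y)\le C/m.\qquad∎$$

This completes the proof of Theorem A(1).

Write $\hat b(x)=\operatorname{Tr}(P_xb)$. For the pairs $(f,b)$ in Proposition 6 we have $\|(b-f(x))P_x\|\le2\varepsilon$, and so $\|\hat b-f\|_\infty\le2\varepsilon$. Therefore
$$\|b-T\hat b\|\le3\varepsilon\qquad(b\in\mathcal L_m).\tag{17}$$

The *coherent-state bridge* is the algebra $C(M,B_m)$ with pivot $P:x\mapsto P_x$ [R2, §15]. Its length is the larger of its reach and its height.

The reach is the Hausdorff distance between $\mathcal LP$ and $P\mathcal L_m$, so it is at most $2\varepsilon$. The height is the largest distance from a state of $C(M)$ or $B_m$ to the restrictions of those states of $C(M,B_m)$ that take the value $1$ at $P$.

The map $\Theta(F)(x)=\operatorname{Tr}(P_xF(x))$ is unital and positive, and $\Theta(P)=1$. A state $\varphi$ of $C(M)$ is the restriction of $\varphi\circ\Theta$. By (17), a state $\psi$ of $B_m$ is within $3\varepsilon$ of the restriction of $\psi\circ T\circ\Theta$. So the length is at most $3\varepsilon$.

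The propinquity $\Lambda$ satisfies $\frac12\operatorname{dist}_q\le\Lambda\le\text{length}$ [L1]. This proves the upper bounds in Theorem A(3).

## 6. Convergence of the operators

Write $\|\xi\|_D=\|\xi\|+\|D\xi\|$, and define $\|\eta\|_{D_m}$ likewise. Ellipticity gives $|\xi|_2\le C\|\xi\|_D$ for sections of $S$. The next estimate is the matrix analogue, uniform in $m$.

**Proposition 7.** *For all $\eta\in B_m\otimes W$,*
$$|\eta|_2+\sqrt m\,\|e_m^\perp\eta\|\le C\|\eta\|_{D_m}.$$

*Proof.* Put $z_j(x,y)=u_j(x)-u_j(y)$. By (3), $\delta_j=m\mathbf T(z_j)+O(1)$.

Since $u$ is an embedding, every smooth function on $M\times M$ that vanishes on the diagonal has the form $\sum G_jz_j$. If its first derivatives also vanish there, it has the form $\sum z_jG_{jk}z_k$. In both cases the coefficients are smooth. To see this, note that near a diagonal point $2n$ of the $z_j$, together with $y$, are coordinates, so Taylor's formula applies. Off the diagonal some $z_j$ is nonzero. Now use a partition of unity.

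By (T4), $[U_j,U_k]=mTa_{jk}+O(1)$ for a smooth function $a_{jk}$. Write $a_{jk}(x)-a_{jk}(y)=\sum_lG_{jkl}z_l$. Applying (T4) on the product gives
$$[\delta_j,\delta_k]=\sum_l\mathbf T(G_{jkl})\delta_l+O(1).$$
Since $(D_m^0)^2=\sum_j\delta_j^2+\sum_{j<k}[\delta_j,\delta_k]\otimes\gamma_j\gamma_k$, it follows that
$$\sum_j\|\delta_j\eta\|^2\le\|D_m^0\eta\|^2+C\|\eta\|\,|\eta|_2.$$
Hence
$$|\eta|_2\le C(\|\eta\|+\|D_m^0\eta\|).\tag{18}$$

Next consider the anticommutator $Y=\{D_m^0,\Gamma_m\}$. By (5) and (T4), $Y=m\mathbf T(F)+O(1)$, where
$$F(x,y)=\Big\{\sum_jz_j(x,y)\gamma_j,\ (e^\perp\Gamma)(y)\Big\}.$$
This function vanishes on the diagonal. Its $x$-derivative there, in a direction $v$, is $\{\tilde c(\iota_v\omega),e^\perp\Gamma\}=0$. Thus $F=\sum z_jG_{jk}z_k$, and
$$Y=m^{-1}\sum_{j,k}\delta_j\mathbf T(G_{jk})\delta_k+O(1).$$

By (5) and (T4), $[\delta_j,e_m]=O(1)$. So $e_m$ and $e_m^\perp$ are uniformly bounded for $|\cdot|_2$. Also $e_mYe_m=0$ exactly. Therefore
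$$|\langle\eta,Y\eta\rangle|=|\langle e_m^\perp\eta,Y\eta\rangle+\langle e_m\eta,Ye_m^\perp\eta\rangle|\le Cm^{-1}|\eta|_2^2+C\|e_m^\perp\eta\|\|\eta\|.$$
Together with (5), this gives
$$\|(D_m^0+\sqrt m\,\Gamma_m)\eta\|^2\ge\|D_m^0\eta\|^2+\tfrac m2\|e_m^\perp\eta\|^2-Cm^{-1/2}|\eta|_2^2-C\sqrt m\,\|e_m^\perp\eta\|\|\eta\|.$$
By (18) and Young's inequality, the negative terms can be absorbed at the cost of $C\|\eta\|^2$. Since $R(V)=O(1)$, the proposition follows. ∎

Define
$$J:L^2(S)\to B_m\otimes W,\qquad J\xi=e_mT\xi.$$
Its adjoint is $J^*=e\sigma e_m$, which takes values in smooth sections. Put $E=D_mJ-JD$.

**Proposition 8.** *After enlarging the constant in $\varepsilon=Cm^{-1/2}$, the following hold for $\xi\in\operatorname{dom}D$, $\eta\in B_m\otimes W$ and $f\in\mathcal L$:*
$$\|J\|\le1+\varepsilon,\qquad\|(Tf)J-Jf\|\le\varepsilon,\tag{19}$$
$$\|\xi-J^*J\xi\|\le\varepsilon\|\xi\|_D,\qquad\|\eta-JJ^*\eta\|\le\varepsilon\|\eta\|_{D_m},\tag{20}$$
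$$\|J\xi\|_{D_m}\le(1+\varepsilon)\|\xi\|_D,\qquad\|J^*\eta\|_D\le(1+\varepsilon)\|\eta\|_{D_m},\tag{21}$$
$$|\langle\eta,E\xi\rangle|\le\varepsilon^2\|\eta\|_{D_m}\|\xi\|_D.\tag{22}$$
*Moreover, $\|E\xi\|=O(1/m)$ for each fixed smooth $\xi$.*

*Proof.* Smooth sections form a core for $D$, so we may take $\xi$ smooth.

By (T1), $\|J\|\le1+C/m$. The projection $e_m$ commutes with left multiplication, and
$$T(f\xi)-(Tf)(T\xi)=\Pi f(1-\Pi)\,\xi\Pi.$$
So (1) and (T1) give (19).

Lemma 4 gives $\sigma e_m=e\sigma+O(m^{-1/2})$. Hence $J=T|_{L^2(S)}+O(m^{-1/2})$ and $J^*=\sigma e_m+O(m^{-1/2})$. It follows that
$$J^*J=e\sigma T|_{L^2(S)}+O(m^{-1/2}),\qquad JJ^*=T\sigma-T\sigma e_m^\perp+O(m^{-1/2}).$$
Now (14) and Proposition 7 give (20).

We have $e_mD_m=e_m(D_m^0+R(V))$. By Lemmas 3 and 4 and equation (4),
$$m^{-1}e_mD_m\sim m^{-1}D+m^{-2}A_2+m^{-3}A_3+\cdots,\qquad e_m\sim e+m^{-1}A_1'+m^{-2}A'_2+\cdots.$$
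Insert the first expansion, with $K=3$, in $J^*D_m=e\sigma e_mD_m$. Insert the second, with $K=2$, in $DJ^*=D\sigma e_m$. The terms $D\sigma$ cancel, and (9) gives
$$E^*=J^*D_m-DJ^*=m^{-1}F_2\sigma+m^{-2}F_3\sigma+O(1/m),\tag{23}$$
where $F_k$ is a differential operator of order at most $k$.

Applying (12) to (23) and to its adjoint gives
$$\|E^*\eta\|\le Cm^{-1/2}|\eta|_2,\qquad\|E\xi\|\le Cm^{-1/2}|\xi|_2.$$
With Proposition 7, these imply (21). The adjoint of (23) also gives the final assertion.

For (22), integrate by parts once to move one derivative of $F_k$ onto $\xi$. For $k=2,3$, estimate (12) then gives
$$|\langle F_k\sigma\eta,\xi\rangle|\le Cm^{(k-2)/2}|\eta|_2|\xi|_2.$$
So $|\langle\eta,E\xi\rangle|\le Cm^{-1}|\eta|_2|\xi|_2$, and Proposition 7 applies again. ∎

*Proof of Theorem A(4).* On $\ker(D-\lambda)$ we have $\|(D_m-\lambda)J\xi\|\le C\|\xi\|/m$. By (20), also $\|J\xi\|\ge\|\xi\|/2$ there. Hence $D_m$ has at least $\dim\ker(D-\lambda)$ eigenvalues within $2C/m$ of $\lambda$.

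Conversely, consider the spectral subspace of $D_m$ for $[-a,a]$. On it, (20) and (21) give, uniformly,
$$\|J^*\eta\|=(1+o(1))\|\eta\|,\qquad\|DJ^*\eta\|\le(a+o(1))\|\eta\|.$$
By the min–max principle, its dimension is at most the number of eigenvalues of $D$ in $[-a,a]$ when $m$ is large. So there are no further eigenvalues. ∎

## 7. The spectral propinquity

We recall the definition from [L2], in the equivalent form given in [L3].

A *tunnel* between two Leibniz compact quantum metric spaces is a third one, $(\mathfrak D,\mathsf L)$, with $*$-epimorphisms onto both. Their seminorms must be the quotients of $\mathsf L$. The *extent* is the larger of the Hausdorff distances between the state space of $\mathfrak D$ and the images of the two state spaces.

A *metrical tunnel* between metric spectral triples $(\mathcal A_i,\mathcal H_i,\mathcal D_i)$, $i=1,2$, consists of:

- a tunnel $(\mathfrak D,\mathsf L)$ between the $\mathcal A_i$, and a tunnel $(\mathfrak E,\mathsf Q)$ between two copies of $\mathbb C$;
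- a $\mathfrak D$–$\mathfrak E$ C\*-correspondence with compatible surjections $\pi_i$ onto the $\mathcal H_i$;
- a densely defined norm $\mathsf N$ on this correspondence that dominates the module norm, has compact unit ball, and has the two graph norms as quotients.

One requires $\mathsf N(a\zeta)\le(\|a\|+\mathsf L(a))\mathsf N(\zeta)$ for self-adjoint $a$. One also requires that $\mathsf Q$ be at most $2\mathsf N(\zeta)\mathsf N(\zeta')$ on the real and imaginary parts of $\langle\zeta,\zeta'\rangle$.

For $h>0$, the *separation* is the Hausdorff distance between the two graph-norm unit balls, where the distance from $\xi_1$ to $\xi_2$ is
$$\sup\big\{|\langle\xi_1,e^{it\mathcal D_1}\pi_1\zeta\rangle-\langle\xi_2,e^{it\mathcal D_2}\pi_2\zeta\rangle|:\ 0\le t\le1/h,\ \mathsf N(\zeta)\le1\big\}.$$
Then $\Lambda^{\rm spec}$ is the infimum, capped at $\sqrt2/2$, of the $h$ for which some metrical tunnel has both extents and its separation less than $h$.

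*Proof of the upper bound in Theorem A(2).* The form of the tunnel follows [L4] and [R2, §20]. Take $m$ so large that $\varepsilon\le1$.

*The algebras.* On $\mathfrak D=C(M)\oplus B_m$ put
$$\nu(f,b)=\max\Big\{\sup_x\|(b-f(x))P_x\|,\ \|bJ-Jf\|\Big\}.$$
On self-adjoint elements put
$$\mathsf L(f,b)=\max\{\operatorname{Lip}f,\ \mathsf L_m(b),\ \nu(f,b)/(3\varepsilon)\}.$$
Both terms in $\nu$ are norms of bounded derivations into bimodules. So $\mathsf L$ is Leibniz and lower semicontinuous.

By (19), the pairs in Proposition 6 satisfy $\nu(f,b)\le3\varepsilon$. Thus the quotients of $\mathsf L$ are $\operatorname{Lip}$ and $\mathsf L_m$.

If $\mathsf L(f,b)\le1$, then $\|\hat b-f\|_\infty\le3\varepsilon$, and (17) gives $\|b-Tf\|\le6\varepsilon$. By Arzelà–Ascoli, the unit ball of $\mathsf L$ is compact modulo scalars. So $\mathsf L$ is a Lip-norm.

These bounds also show that a state $\psi$ of $B_m$ is within $6\varepsilon$ of $\psi\circ T$. Likewise, a state $\varphi$ of $C(M)$ is within $3\varepsilon$ of $b\mapsto\varphi(\hat b)$. Every state of $\mathfrak D$ is a convex combination of states of the two summands. So the extent is at most $6\varepsilon$.

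*The modules.* View $L^2(S)\oplus(B_m\otimes W)$ as a $\mathfrak D$–$\mathbb C^2$ correspondence, and put
$$\mathsf N(\xi,\eta)=\max\{\|\xi\|_D,\ \|\eta\|_{D_m},\ \|J\xi-\eta\|/(3\varepsilon)\}.$$
This dominates the module norm. Its unit ball is compact because $D$ is self-adjoint with compact resolvent.

Given $\|\xi\|_D\le1$, take $\eta=J\xi/(1+\varepsilon)$. Given $\|\eta\|_{D_m}\le1$, take $\xi=J^*\eta/(1+\varepsilon)$. In both cases (19)–(21) give $\mathsf N(\xi,\eta)\le1$. So the graph norms are the quotients of $\mathsf N$.

The required inequality for $\mathsf N(a\zeta)$ follows from the corresponding inequalities for the graph norms, together with
$$\|Jf\xi-b\eta\|\le\nu(f,b)\|\xi\|+\|b\|\,\|J\xi-\eta\|.$$

*Inner products and dynamics.* Suppose that $\mathsf N(\xi,\eta)\le1$ and $\mathsf N(\xi',\eta')\le1$. Then
$$\begin{aligned}\langle\eta',e^{itD_m}\eta\rangle-\langle\xi',e^{itD}\xi\rangle={}&\langle\eta',e^{itD_m}(\eta-J\xi)\rangle+\langle J^*\eta'-\xi',e^{itD}\xi\rangle\\&+\langle\eta',(e^{itD_m}J-Je^{itD})\xi\rangle.\end{aligned}$$
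The first term is at most $3\varepsilon$ in modulus. The second is at most $7\varepsilon$, by (19) and (20). By Duhamel's formula, the third equals
$$i\int_0^t\langle e^{-i(t-s)D_m}\eta',\,Ee^{isD}\xi\rangle\,ds.$$
The unitary groups preserve the graph norms, so (22) gives
$$|\langle\eta',e^{itD_m}\eta\rangle-\langle\xi',e^{itD}\xi\rangle|\le10\varepsilon+|t|\varepsilon^2.\tag{24}$$

Give $\mathbb C^2$ the Lip-norm $\mathsf Q(z,w)=|z-w|/(10\varepsilon)$. This tunnel has extent $10\varepsilon$, and (24) at $t=0$ gives the required inequality for $\mathsf Q$.

Each vector in either graph-norm unit ball belongs to a pair with $\mathsf N\le1$. So for $h=11\varepsilon$, estimate (24) bounds the separation by $10\varepsilon+\varepsilon/11<h$. Hence $\Lambda^{\rm spec}\le11\varepsilon$. ∎

## 8. Optimality

*Proof of Theorem B.* Consider a tunnel between $C(X)$ and $M_N(\mathbb C)$, or any Lip-norm on their direct sum that has the given quotients. Suppose that the Hausdorff distance between the two state spaces is less than $h$. It suffices to show that $h\ge\kappa N^{-1/k}$.

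Using a grid in one chart, choose points $x_1,\dots,x_{4N}$ at mutual distances at least $2\varrho$. Here $\varrho=3\kappa N^{-1/k}$, and $\kappa$ depends only on $X$. Choose density matrices $\rho_i$ whose states are at distance less than $h$ from the evaluations at $x_i$.

For independent uniform signs $s_i$,
$$\mathbb E\operatorname{Tr}\Big(\sum_is_i\rho_i\Big)^2=\sum_i\operatorname{Tr}\rho_i^2\le4N.$$
By Cauchy–Schwarz, some choice of signs therefore has $\operatorname{Tr}|\sum_is_i\rho_i|\le2N$.

For these signs put $f=\sum_is_i(\varrho-d(\cdot,x_i))_+$. This function is $1$-Lipschitz, with $\|f\|_\infty=\varrho$ and $f(x_i)=s_i\varrho$. Lift it to a self-adjoint element whose Lip-norm is sufficiently close to $1$, and let $b$ be the image of the lift in $M_N(\mathbb C)$.

Every matrix state is close to a state of $C(X)$, so $\|b\|\le\varrho+h$. Also $s_i\operatorname{Tr}(\rho_ib)\ge\varrho-h$. Therefore
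$$4N(\varrho-h)\le\operatorname{Tr}\Big(b\sum_is_i\rho_i\Big)\le2N(\varrho+h).$$
This gives $h\ge\varrho/3=\kappa N^{-1/k}$. ∎

Take $k=2n$ and $N=\dim H_m=O(m^n)$. Theorem B then gives the lower bounds in Theorem A(2) and A(3). This completes the proof of Theorem A.

## 9. Coadjoint orbits

*Proof of Corollary C.* By the Borel–Weil theorem, $M=G/K$ has a positive homogeneous line bundle $L$ for which $H_m$ is Rieffel's $m$-th representation. The $P_x$ are the translates of the highest-weight projection. So our coherent-state bridge is his bridge.

Let $E_1,\dots,E_r$ be an orthonormal basis of the Lie algebra for his inner product. Let $u_j$ be the components of the moment map, with the sign chosen so that $X_j$ is his derivation $\alpha_{E_j}$ of $C^\infty(M)$. The map $u$ is an equivariant embedding, and (2) holds for his metric [R2, §10]. These are the only properties of $u$ used above.

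By Kostant's formula, $E_j$ acts on $H_m$ as $\nabla_{X_j}+imu_j=iU_j$. Hence $\alpha_{E_j}=i\delta_j$ on $B_m$. By (7) and [R2, Propositions 5.2 and 8.2], $\mathsf L_m$ is exactly his C\*-metric, whatever the choice of $W$ and $D$. Parts (1) and (2) now follow from Theorem A.

For (3), let $W$ be his spinor space, and let $\gamma_j$ be $i$ times his Clifford generators. Take $S=M\times W$ and $D=D^0$, which is his $D_o$. Then $e=1$, $V=0$ and $\Gamma_m=0$, so $D_m=D_m^0=D_o^m$. Theorem A(2) applies.

Part (4) is Theorem A(2) and A(5), applied to the given invariant metric. ∎

## References

- [AIK] H. Adachi, G. Ishiki, S. Kanno, *Vector bundles on fuzzy Kähler manifolds*, arXiv:2210.01397.
- [AIKM] H. Adachi, G. Ishiki, S. Kanno, T. Matsumoto, *Laplacians on fuzzy Riemann surfaces*, arXiv:2103.09967.
- [BeMS] W. Behr, F. Meyer, H. Steinacker, *Gauge theory on fuzzy $S^2\times S^2$ and regularization on noncommutative $\mathbb R^4$*, arXiv:hep-th/0503041.
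- [BMS] M. Bordemann, E. Meinrenken, M. Schlichenmaier, *Toeplitz quantization of Kähler manifolds and $gl(N)$, $N\to\infty$ limits*, Comm. Math. Phys. 165 (1994).
- [K] A. Karabegov, *Deformation quantizations with separation of variables on a Kähler manifold*, Comm. Math. Phys. 180 (1996).
- [L1] F. Latrémolière, *The quantum Gromov–Hausdorff propinquity*, Trans. Amer. Math. Soc. 368 (2016).
- [L2] F. Latrémolière, *The Gromov–Hausdorff propinquity for metric spectral triples*, Adv. Math. 404 (2022), 108393.
- [L3] F. Latrémolière, *Continuity of the spectrum of Dirac operators of spectral triples for the spectral propinquity*, arXiv:2112.11000.
- [L4] F. Latrémolière, *Convergence of spectral triples on fuzzy tori to spectral triples on quantum tori*, Comm. Math. Phys. 388 (2021), 1049–1128.
- [L5] F. Latrémolière, *How to approximate the flat spectral triple of a quantum torus by fuzzy tori: a twisted tale*, arXiv:2607.01681.
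- [Li] H. Li, *C\*-algebraic quantum Gromov–Hausdorff distance*, arXiv:math/0312003.
- [MM1] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.
- [MM2] X. Ma, G. Marinescu, *Exponential estimate for the asymptotics of Bergman kernels*, Math. Ann. 362 (2015).
- [MS] J. D. Moore, R. Schlafly, *On equivariant isometric embeddings*, Math. Z. 173 (1980).
- [R1] M. A. Rieffel, *Matrix algebras converge to the sphere for quantum Gromov–Hausdorff distance*, Mem. Amer. Math. Soc. 168 (2004), no. 796, 67–91.
- [R2] M. A. Rieffel, *Dirac operators for matrix algebras converging to coadjoint orbits*, Comm. Math. Phys. 401 (2023), 1951–2009.
- [S] M. Schlichenmaier, *Berezin–Toeplitz quantization for compact Kähler manifolds. A review of results*, arXiv:1003.2523.
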